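\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem*{nthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\CM}{{\mathcal M}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Sh}{{\mathrm{Sh}}}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}

\title{Simple groups interpretable in weakly o-minimal theories}
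\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an infinite definably simple group interpretable in a weakly o-minimal theory. We prove that $G$ is linear: it is isomorphic to a Zariski dense subgroup of a simple algebraic group in characteristic $0$, whose dimension is at most the dp-rank of $G$. The same holds for every infinite simple subgroup, definable or not, of an interpretable group. In particular, the result applies to $T$-convex valued fields for an arbitrary o-minimal theory $T$.

No ambient field is assumed, and the proof uses neither differentiability nor elimination of imaginaries.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that weak o-minimality alone forces simple groups to be linear. The model for such a statement is the theorem of Peterzil, Pillay and Starchenko \cite{PPS} that definably simple groups in o-minimal structures are semialgebraic linear groups. Their proof finds a real closed field by means of the trichotomy theorem, and then differentiates conjugation to obtain the adjoint representation. Neither step is available in weakly o-minimal theories. There is no trichotomy theorem to supply a field, and Johnson \cite{JohnWom} has constructed a weakly o-minimal field with a nowhere differentiable definable function (see \cite{AHHJP} for positive results).

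An interpretable group is \emph{definably simple} if it is non-abelian and has no proper nontrivial interpretable normal subgroup. An \emph{enlargement} of a structure is obtained by finitely many steps, each of which is an elementary extension or the expansion by all externally definable sets. We prove:

\begin{nthm}
Let $G$ be a group interpretable in a model $\CM$ of a weakly o-minimal theory. Assume that either
\begin{enumerate}
\item[(a)] $G$ is infinite and definably simple, and $\Gamma=G$; or
\item[(b)] $\Gamma$ is an infinite simple subgroup of $G$, not necessarily interpretable.
\end{enumerate}
Then there are a field $k$ of characteristic $0$, an absolutely simple adjoint algebraic group $\bH$ over $k$ with $\dim \bH\leq \operatorname{dp-rk}(G)$, and an embedding $\Gamma\to \bH(k)$ with Zariski dense image.

Moreover, in some enlargement of $\CM$ the field $k$ is interpretable and the embedding is the restriction of an interpretable homomorphism defined on a subgroup of $G$.
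\end{nthm}

Our starting point is the classification by Hasson and Peterzil \cite{HP} of the fields interpretable in power bounded $T$-convex valued fields. Halevi, Hasson and Peterzil extended it to further valued fields and to groups \cite{HHPfields, HHPgroups, HHPss}. They proved that in power bounded $T$-convex, $V$-minimal and $p$-adically closed fields, a definably semisimple interpretable group is, up to finite kernel and finite index, the product of a linear group over the valued field and a linear group over the residue field. Gismatullin, Halupczok and Macpherson \cite{GHM} studied simple groups definable in Hensel minimal fields. In another direction, Eleftheriou \cite{Ele} embedded groups definable in non-valuational weakly o-minimal structures in o-minimal groups.

The arguments for valued fields rest on a description of the one-dimensional quotients of the field, and in the $T$-convex case that description uses power boundedness. Every $T$-convex valued field is weakly o-minimal \cite{DL}, so our theorem covers exponential $T$ as well. It also covers all expansions of o-minimal structures by externally definable sets, and weakly o-minimal fields without generic differentiability. As far as we know, linearity is new in each of these three cases.

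We now describe the proof. Every interpretable group carries a canonical topology, and its group of infinitesimals $\nu$ has an externally definable \emph{bi-invariant linear order} (Section \ref{sec inf}). This order replaces differential calculus. Suppose that $\Gamma$ acts faithfully near the identity of some interpretable group $S$, and take $S$ of minimal dp-rank. If $S$ is abelian, germs of endomorphisms provide a field (Section \ref{sec actions}). Otherwise, a rank computation shows that conjugation by small elements preserves archimedean classes. This gives an abelian section of $\nu$ that serves as a tangent space, and a rigidity lemma for the resulting representation linearizes the action of $\Gamma$ (Section \ref{sec faithful}). It remains to find a faithful action. The conjugation action of $G$ might be trivial near the identity, as happens for groups built from the quotient of a valued field by its valuation ring. Section \ref{sec open} deals with this case.

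\begin{cor}
In the situation of the theorem, $\Gamma$ embeds in $\GL_d(k)$ with $d\leq \operatorname{dp-rk}(G)$. Chains of centralizers in $\Gamma$ have bounded length, and every subgroup of $\Gamma$ is virtually solvable or contains a non-abelian free group. No group interpretable in a weakly o-minimal theory contains an infinite finitely generated simple group.
\end{cor}
\begin{proof}
Use the adjoint representation of $\bH$. The remaining assertions are standard properties of linear groups in characteristic $0$, the last one because finitely generated linear groups are residually finite \cite{Tits, Weh}.
\end{proof}

\begin{remark*}
\begin{enumerate}
\item In their narrower settings, \cite{PPS} and \cite{HHPss} obtain a field and an embedding that are interpretable in $\CM$ itself. We do not prove this, nor that the image of $G$ is open in the group of points of $\bH$ over a subfield. Derivatives can genuinely lie outside $\CM$: in the example of \cite{JohnWom} the function $x^\alpha$ is definable although $\alpha$ is not in the field.
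\item The construction of infinitesimals from a subset of maximal dimension follows \cite{HP, HHPgroups}. A topology on groups in the home sort of a t-minimal theory is constructed in \cite{JohnT}. Lemma \ref{baire} is close to lemmas in \cite{HP} and \cite{SW}. Proposition \ref{abelian} adapts to germs the Schur lemma argument behind Zilber's field theorem; see \cite{DW} for a version in finite-dimensional theories.
\end{enumerate}
\end{remark*}

\section{Rank and enlargements}

\emph{Throughout, $\CM$ is a model of a weakly o-minimal theory, and ``definable'' means definable with parameters in $\CM^{eq}$.} The order need not be dense. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. Cosets are left cosets.

Weakly o-minimal theories are dp-minimal, hence NIP. Let $\CM^\Sh$ be the expansion of $\CM$ by all externally definable sets.

\begin{fact}\label{nip}
\begin{enumerate}
\item Every subset of a sort of $\CM^{eq}$ that is definable in $\CM^\Sh$ is externally definable in $\CM$ \cite{She}.
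\item If $X$ is externally definable, there is a definable family of subsets of $X$ such that every finite subset of $X$ lies in one of its members \cite{CS}.
\item An externally definable subgroup of finite index in a definable group is definable \cite{CPS}.
\item (Baldwin--Saxl, see \cite{SiBook}.) For every definable family of subgroups there is $m$ such that the intersection of finitely many members equals the intersection of at most $m$ of them.
\end{enumerate}
\end{fact}

By (1), the theory of $\CM^\Sh$ is weakly o-minimal, and $\CM^\Sh$ is \emph{Shelah complete}: its externally definable sets are definable. Also, the trace on $\CM$ of a set definable in an enlargement is externally definable in $\CM$. By compactness, a directed union or intersection of uniformly definable sets is externally definable. Hence so are all convex subsets of a definable linear order and, by (4), the centralizers of arbitrary subsets of a definable group.

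We write $\CN$ for an elementary extension of $\CM$ that is saturated over sets of the size of $\CM$ and its language, and put
\[\CM^*=\CN^\Sh.\]
If $X$ is definable in $\CM$ then $X^*$ is the corresponding set in $\CM^*$. Thus $X\sub X^*$. Arguments ``by saturation'' take place in $\CN$. When we replace $\CM$ by an enlargement, we keep the names of definable sets.

We write $\rk$ for dp-rank; see \cite[Chapter 4]{SiBook} and \cite{KOU}. The rank of a definable set is finite, and is $0$ only for finite sets. It is additive on cartesian products, does not increase under subsets and definable images, and is preserved by definable surjections with fibers of bounded finite size. It is witnessed by arbitrarily large finite ict-patterns, so by Fact \ref{nip}(1) it does not change in enlargements.

\begin{fact}[{\cite[Theorem 2.9]{HePa}}]\label{division}
A division ring of finite dp-rank has finite dimension over its center.
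\end{fact}

\begin{lemma}\label{pairs}
In a definable group there is a finite bound on the length of a sequence of pairs $(a_i,b_i)$ such that $[a_i,b_i]\neq 1$, while elements of different pairs commute.
\end{lemma}
\begin{proof}
The element $a_i$ commutes with $\prod_{j\in J}b_j$ if and only if $i\notin J$. Apply NIP.
\end{proof}

\begin{lemma}\label{transversal}
Let $C$ and $F$ be definable subgroups of a definable group $G$, and let $L$ be a definable normal subgroup of $C$. If $F\cap L$ has finite index in $F\cap C$ and infinite index in $F$, then $\rk(C/L)<\rk(G/L)$.
\end{lemma}
\begin{proof}
Multiplication induces a map $F/(F\cap L)\times C/L\to G/L$, which is well defined because $C$ normalizes $L$. Its fibers have at most $[F\cap C:F\cap L]$ elements.
\end{proof}

\section{Lines and boxes}

A \emph{line} is an infinite quotient of a definable subset of $M$ by a definable equivalence relation whose classes are convex in that subset. A line is linearly ordered and has rank $1$. The members of a definable family of its subsets have a bounded number of convex components.

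\begin{lemma}\label{grid}
Let $I_1,\ldots,I_n$ be lines and let $A_j\sub I_j$ be infinite sets, not necessarily definable. For every finite definable partition of $\prod_j I_j$ there are $a_j<b_j$ in $A_j$ such that $\prod_j[a_j,b_j]$ lies in a single part.
\end{lemma}
\begin{proof}
We use induction on $n$. There is $m$ such that for each $y\in\prod_{j<n}I_j$ the fiber $\{y\}\times I_n$ splits into at most $m$ convex sets, each lying in a single part. Choose $c_0<\cdots<c_m$ in $A_n$. For each $y$ there is a least $i$ such that $\{y\}\times[c_i,c_{i+1}]$ lies in a single part. Color $y$ by this $i$ and this part, and apply the induction hypothesis.
\end{proof}

A line may be discrete, even when $M$ is dense. Inside a group this causes no difficulty.

\begin{lemma}\label{lines}
Let $X$ be an infinite definable subset of a definable group. Then there is a definable injection into $X$ from a densely ordered line without endpoints.
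\end{lemma}
\begin{proof}
The conclusion passes to elementary substructures, so we may assume that $\CM$ is $\aleph_1$-saturated.

We first find an injection $\psi:I\to X$ from some line. Take a definable partial function $f:M^m\to X$ with infinite image and $m$ minimal. Suppose $m>1$. Then the functions $f(a,-)$, for $a\in M^{m-1}$, have finite images of bounded size. Order the values of $f(a,-)$ by the position of the first convex components of their fibers. For some $i$, the function sending $a$ to the $i$-th value has infinite image, contradicting minimality. So $m=1$. Restricting $f$ to the first convex component of each fiber gives $\psi$.

If infinitely many points of $I$ have no immediate successor, they include a dense interval and we are done. Otherwise, after shrinking $I$, every non-maximal point $t$ has a successor $t+1$. We show that this is impossible.

Let $n$ be maximal such that $\phi(s)=\psi(s_1)\cdots\psi(s_n)$ is injective on some product $B$ of infinite closed intervals. It exists because the group has finite rank. Let $J\sub I$ be an infinite closed interval. By maximality and saturation there is $\ell$ such that $(s,t)\mapsto\phi(s)\psi(t)$ is not injective on any product of intervals with $\ell+1$ points inside $B\times J$. If $(s,t)$ is the lower corner of such a product, then
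\[\phi(s+e)\psi(t+d)=\phi(s+e')\psi(t+d')\]
for some $e,e'\in\{0,\ldots,\ell\}^n$ and $0\leq d<d'\leq \ell$. Apply Lemma \ref{grid} with sets of points that are infinitely far from each other and from the upper endpoints. We obtain a product of infinite intervals on which the same $e,e',d,d'$ work. Fix $s$ and put $q=d'-d$. It follows that there are $t_0$ and a group element $g$ such that $\chi(t)=\psi(t)\psi(t_0)^{-1}$ satisfies $\chi(t_0+qi)=g^i$ for all $i\in\mathbb N$.

The sets
\[Y_m=\{t:\chi(t)=\chi(u)^2\text{ for some }u\in[t_0,t_0+qm]\}\]
are uniformly definable, so each has at most $c$ convex components, with $c$ independent of $m$. Since $Y_m$ contains $t_0+2qi$ for all $i\leq m$, we get $|Y_m|\geq 2q(m-c)$. But $\chi$ is injective, so $|Y_m|\leq qm+1$. This is absurd for large $m$.
\end{proof}

\emph{From now on all lines are dense and have no endpoints.} A \emph{box} is a finite product of lines, and a \emph{subbox} is a product of nonempty open intervals.

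\begin{lemma}\label{baire}
If a box $B$ is covered by a definable family $(X_r)$ that is directed under inclusion, then some $X_r$ contains a subbox.
\end{lemma}
\begin{proof}
By saturation there is a parameter $r$ in $\CN$ such that $B\sub X_r^*$. Apply Lemma \ref{grid} in $\CN$, taking for $A_j$ the points of $\CM$. We find a subbox $B'$, defined in $\CM$, with $(B')^*\sub X_r^*$. As $\CM\prec\CN$, some parameter in $\CM$ has the same property.
\end{proof}

\begin{lemma}\label{diagonal}
Let $B\times I$ be a box, with $I$ a line, and let $R\sub B\times I\times I$ be definable. There is a subbox $B'\times J$ such that the set
\[\{(s,t,t')\in B'\times J\times J: t<t'\}\]
is contained in $R$ or disjoint from $R$. The same holds with $t>t'$.
\end{lemma}
\begin{proof}
For each $(s,t)$, either $R$ or its complement contains $(s,t,u)$ for all $u$ in some interval $(t,t']$. By Lemma \ref{grid} we may assume that this is always $R$. Let $R'$ be the set of $(s,t,t')$ such that $t<t'$ and $(s,t,u)\in R$ for all $u\in(t,t']$.

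For fixed $t$, Lemma \ref{baire} gives a subbox $B'$ and $t'$ such that $B'\times\{(t,t')\}\sub R'$. Repeat this inside $B'$, with a new point from $(t,t')$. For any $m$ we obtain a subbox $B'$ and points $t_1<\cdots<t_m<t'$ such that $B'\times\{(t_i,t')\}\sub R'$ for all $i$. The number of convex components of $\{t:B'\times\{(t,t')\}\sub R'\}$ is bounded independently of $B'$ and $t'$. So for large $m$ this set contains an interval $J$, and $B'\times J$ is as required.
\end{proof}

\section{Infinitesimal subgroups}\label{sec inf}

\subsection{The topology of a definable group}

Let $G$ be an infinite definable group. Let $n$ be maximal such that a product of $n$ lines admits a definable injection into $G$. By Lemma \ref{lines}, $1\leq n\leq\rk(G)$. We call such an injection, and also its image, a \emph{chart}. Restrictions of charts to subboxes are charts, and so are their left and right translates.

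\begin{lemma}\label{absorb}
Let $\phi:B\to G$ be a chart and let $\psi:C\to G$ be any definable map on a box. There are subboxes $B'\sub B$ and $C'\sub C$ such that
\[\phi(B')\,\psi(C')^{-1}\psi(C')\sub\phi(B).\]
\end{lemma}
\begin{proof}
Single out one coordinate of $C$, and write its points as $(c,t)$. Apply Lemma \ref{diagonal}, first for $t<t'$ and then for $t>t'$, to the relation
\[\phi(s)\psi(c,t)^{-1}\psi(c,t')\in\phi(B).\]
If the disjoint alternative occurred, then for fixed $c$ the map $(s,t)\mapsto\phi(s)\psi(c,t)^{-1}$ would be injective on a product of $n+1$ lines. So the relation holds throughout some subbox.

Treating the coordinates in turn, we get $B=B_0\supseteq\cdots\supseteq B_m$ and $C'$ such that $\phi(B_j)\psi(c)^{-1}\psi(c')\sub\phi(B_{j-1})$ whenever $c,c'\in C'$ differ only in the $j$-th coordinate. Take $B'=B_m$, and pass from one point of $C'$ to another by changing the coordinates $m,m-1,\ldots,1$ in this order.
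\end{proof}

A set $X\sub G$ is \emph{$U$-separated} if $x^{-1}y\notin U$ for all distinct $x,y\in X$.

\begin{proposition}\label{topology}
The sets $X^{-1}X$, for $X$ a chart, form a basis of neighborhoods of $1$ for a non-discrete Hausdorff group topology on $G$. The subboxes of any one chart already give a basis, which is therefore uniformly definable. Moreover:
\begin{enumerate}
\item Every chart has nonempty interior, and every nonempty open set contains a chart.
\item If $\psi:C\to G$ is a definable map on a box and $U$ is a neighborhood of $1$, then $\psi(C')^{-1}\psi(C')\sub U$ for some subbox $C'$. Hence every infinite definable subset of $G$ has infinitely many points in one translate $gU$.
\item A definable subgroup $W$ is open if and only if there is no infinite definable $W$-separated set.
\item Charts remain charts in every enlargement.
\end{enumerate}
\end{proposition}
\begin{proof}
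Let $X,Y$ be charts. Lemma \ref{absorb} gives charts $X'\sub X$ and $Y'\sub Y$, obtained by restriction to subboxes, with $X'Y'^{-1}Y'\sub X$. Thus $Y'^{-1}Y'\sub X^{-1}X\cap Y^{-1}Y$. A second application gives $X''\sub X'$ and $Y''\sub Y'$ with $X''Y''^{-1}Y''\sub X'$, and then $(Y''^{-1}Y'')^2\sub X^{-1}X$. Also $(X^{-1}X)^g=(Xg)^{-1}(Xg)$. So we have a non-discrete group topology with the stated bases, and (1) holds. Statement (2) follows from Lemmas \ref{absorb} and \ref{lines}.

To see that the topology is Hausdorff, let $g\neq1$ and let $\phi$ be a chart. The partial map $f(s)=\phi^{-1}(\phi(s)g)$ has no fixed point. On some subbox it is either nowhere defined, or moves a fixed coordinate in a fixed direction, say $f_j(s)>s_j$. In the second case apply Lemma \ref{diagonal}, with $t=s_j$, to the relation $t'<f_j(s)$. In both cases we find a subbox $B'$ that is disjoint from its image under $f$. Then $g\notin\phi(B')^{-1}\phi(B')$.

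Next, let $U\ni 1$ be a symmetric definable set for which there is no infinite definable $U$-separated set. Apply Lemma \ref{diagonal} in each coordinate to the relation $\phi(c,t)^{-1}\phi(c,t')\in U$. The disjoint alternative cannot occur, so $\phi(B')^{-1}\phi(B')\sub U^n$ for some subbox $B'$. Together with (2), this proves (3).

Statement (4) is clear for elementary extensions. Let $n'$ be the dimension of charts in $\CM^\Sh$. Choose a basic neighborhood $U$ in $\CM$ such that a translate of $U^{n'}$ lies in a chart $X$ of $\CM$. An infinite externally definable $U$-separated set would give, by Fact \ref{nip}(2) and compactness, an infinite definable one in an elementary extension, contrary to (2). By the previous paragraph, $U^{n'}$ contains a chart of $\CM^\Sh$. Hence $n'\leq\rk(X)=n$.
\end{proof}

Every definable group is given this topology, finite groups being discrete. In particular, a definable subgroup or quotient carries \emph{its own} topology. An open subgroup contains a chart, so its topology is the induced one.

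\begin{cor}\label{open}
Let $G$ be a definable group.
\begin{enumerate}
\item Definable subgroups of finite index are open. A definable subgroup that is not open has smaller rank than $G$.
\item A definable map into $G$, from a box or from a definable group, is continuous at a dense set of points. Definable homomorphisms are continuous. In particular, an open subgroup meets every infinite definable subgroup in an infinite set.
\item A directed definable family of subgroups that covers $G$ has an open member.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), use Proposition \ref{topology}(3), noting that $X\times W$ injects into $G$ when $X$ is $W$-separated. Statement (3) follows from Lemma \ref{baire} applied to a chart.

For (2), let $f$ be the map. For a basic neighborhood $U$ let $D_U$ be the set of $x$ such that no neighborhood of $x$ is mapped into $f(x)U$. If $f$ is discontinuous throughout a nonempty open set, then by Lemma \ref{baire} some $D_U$ contains a subbox or a chart. This contradicts Proposition \ref{topology}(1) and (2).
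\end{proof}

\subsection{Ordering the infinitesimals}

The \emph{infinitesimal subgroup} of $G$ is
\[\nu_G=\bigcap\{U^*:U\text{ a basic neighborhood of }1\text{ in }G\}.\]
It is definable in $\CM^*$, and it is open in $G^*$ by saturation. It meets $G$ trivially. A definable homomorphism $G\to G'$ maps $\nu_G$ into $\nu_{G'}$. So $\nu_G$ is invariant under the definable automorphisms of $G$, and $\nu_{G\times G'}=\nu_G\times\nu_{G'}$. If $W$ is an open subgroup then $\nu_W=\nu_G$.

\begin{lemma}\label{overspill}
\begin{enumerate}
\item Let $O_1,O_2\sub G$ be nonempty and open. For every finite partition of $G^*\times G^*$ definable in $\CM^*$ there are $g\in O_1$, $h\in O_2$ and a basic neighborhood $U$ such that $gU^*\times hU^*$ lies in a single part.
\item Let $W\leq G^*$ be definable in $\CM^*$. If $W\cap G$ is open in $G$, then $U^*\sub W$ for some basic neighborhood $U$.
\end{enumerate}
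\end{lemma}
\begin{proof}
For (1), take charts inside $O_1$ and $O_2$ and apply Lemma \ref{grid} in $\CM^*$, with $A_j$ the points of $\CM$. Then use Proposition \ref{topology}(1). For (2), the same argument gives a chart $X\sub W\cap G$ such that $X^*$ is contained in $W$ or disjoint from it. It is contained in $W$, and we take $U=X^{-1}X$.
\end{proof}

By (2), if $B$ is a definable subgroup with open normalizer then $\nu_G$ normalizes $\nu_B$.

\begin{proposition}\label{order}
The group $\nu_G$ has a linear order, definable in $\CM^*$, that is invariant under left and right multiplication.
\end{proposition}
\begin{proof}
We may assume that $G$ is infinite. Write $\nu=\nu_G$. Fix a chart $\phi$, and let $\Omega$ be the open set of pairs $(g,h)\in G\times G$ such that $gh$ is in the interior of its image. For such a pair, $g\nu h=gh\nu$ lies in the image of $\phi^*$. Let $\CF$ be a maximal filter of nonempty open subsets of $\Omega$.

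For $Y\sub G^*\times G^*$ definable in $\CN$ put
\[Y^\circ=\{(g,h)\in\Omega: g\nu\times h\nu\sub Y\}.\]
By saturation $Y^\circ$ is open. If $Y'$ is the complement of $Y$ then $Y^\circ\cup Y'^\circ$ is dense in $\Omega$, by Lemma \ref{overspill}(1). So exactly one of $Y^\circ,Y'^\circ$ is in $\CF$, and $p=\{Y:Y^\circ\in\CF\}$ is a complete type over $\CN$. For $u\in\nu$, the maps $(a,b)\mapsto(au,b)$ and $(a,b)\mapsto(a,ub)$ preserve every set $g\nu\times h\nu$. Hence they fix $p$.

Let $(a,b)$ realize $p$. For $x,y\in\nu$, declare $x<y$ if $\phi^{-1}(axb)$ is lexicographically smaller than $\phi^{-1}(ayb)$. This is an externally definable linear order. It depends only on $p$, so it is invariant on both sides.
\end{proof}

In particular, $\nu_G$ is torsion-free, and \emph{an infinite definable group has unbounded exponent}.

\section{Definable actions}\label{sec actions}

By an \emph{action} we mean a definable action of a definable group $E$ on a definable group $S$ by automorphisms. Its \emph{local kernel} $K(S)$ is the set of $e\in E$ that fix an open subgroup of $S$ pointwise. It is a definable normal subgroup of $E$. By saturation, $e\in K(S)$ if and only if $e$ fixes $\nu_S$ pointwise.

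\begin{lemma}\label{split}
Let $E$ act on $S$, and let $B$ be an infinite definable normal subgroup of $S$ that is $E$-invariant and not open. Then in $\CM^*$ there is a definable group $E'$, with $E\leq E'\leq E^*$, acting on two groups $S_1,S_2$ of rank less than $\rk(S)$, such that the commutator of any two elements of $K(S_1)\cap K(S_2)$ lies in $K(S^*)$. If $S$ is abelian then so are $S_1$ and $S_2$.
\end{lemma}
\begin{proof}
Let $E'$ be the stabilizer of $\nu_S$. Put $S_1=B^*\cap\nu_S$ and $S_2=\nu_S/S_1$. Then $\rk(S_1)<\rk(S)$ by Corollary \ref{open}(1). Since $B$ is infinite, $S_1$ has infinite index in $B^*$. So Lemma \ref{transversal}, with $C=\nu_S$, $L=S_1$ and $F=B^*$, gives $\rk(S_2)<\rk(S)$.

Now take $\CM^*$ as the ground structure and rename $\nu_S$ and $S_1$ as $S$ and $B$. Let $\Delta=K(B)\cap K(S/B)$. For $\alpha\in\Delta$, the map $d_\alpha(x)=\alpha(x)x^{-1}$ sends an open subgroup of $S$ into $B$. As a map into $B$ it is continuous at some point $g$, and $d_\alpha(gx)=d_\alpha(g)\cdot g\,d_\alpha(x)g^{-1}$. Hence $d_\alpha(\nu_S)\sub\nu_B$.

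Fix $x\in\nu_S$. For $b\in\nu_B$, both $b$ and $b^x$ lie in $\nu_B$ and so are fixed by $\alpha$. Thus $b^{\alpha(x)}=b^x$, which means that $d_\alpha(x)$ is central in $\nu_B$. Also $d_{\alpha\beta}(x)=d_\beta(x)d_\alpha(x)$. So $\alpha\mapsto d_\alpha(x)$ is a homomorphism from $\Delta$ to an abelian group. Therefore commutators in $\Delta$ fix $\nu_S$ pointwise.
\end{proof}

\subsection{Actions on abelian groups}

\begin{proposition}\label{abelian}
Let $E$ act on a torsion-free abelian group $V$, with $E/K(V)$ infinite. Assume that every infinite $E$-invariant subgroup of $V^*$ definable in $\CM^*$ is open. Then there are a definable field $k$ of characteristic $0$ and a definable homomorphism $E\to\GL_m(k)$ with kernel $K(V)$.
\end{proposition}
\begin{proof}
Let $B$ be a nonzero definable subgroup of $V$ of minimal rank. By Corollary \ref{open}(1), every nonzero definable subgroup of $B$ is open in $B$. Let $W=e_1B\oplus\cdots\oplus e_dB$ be a direct sum with $e_i\in E$ and $d$ maximal; note that $d\leq\rk(V)$. For each $e\in E$ the group $eB\cap W$ is nonzero, hence open in $eB$. So $e$ maps an open subgroup of $W$ into $W$, and $\nu_W$ is $E$-invariant. By assumption $\nu_W$ is open, and so $W$ is open in $V$.

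Let $D$ be the ring of germs at $0$ of definable homomorphisms from open subgroups of $B$ to $B$. Two such homomorphisms that agree at a nonzero point have the same germ, since their equalizer is open. So a homomorphism with nonzero germ is injective and has open image. Thus $D$ is a division ring of characteristic $0$. Identifying $W$ with $B^d$ and taking germs, we obtain a homomorphism $E\to\GL_d(D)$ with kernel $K(V)$.

Equality of germs is definable in families. So $D$ is a directed union of definable sets, each consisting of the germs of a definable family, and the ring operations and inversion are definable on these sets. The entries of the above matrices lie in one such set, which is infinite.

Every such set $F$ has rank at most $\rk(B)$. Indeed, for nonzero $x\in B$ let $F_x$ consist of the germs of those members of the family that are defined at $x$. The value at $x$ determines the germ, so $F_x$ is a definable image of a subset of $B$. This remains true in $\CN$. Every finite subset of $F$ lies in some $F_x$. By saturation $F\sub F_x^*$ for some $x$ in $\CN$, and considering finite ict-patterns we get $\rk(F)\leq\rk(F_x^*)\leq\rk(B)$.

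Take $F$ of maximal rank. For $c\in D$, the map $(a,b)\mapsto a+cb$ cannot be injective on $F\times F$. Hence $c=(a'-a)(b-b')^{-1}$ for some $a,a',b,b'\in F$. So $D$ is definable. By Fact \ref{division} it has finite dimension over its center $k$, and $\GL_d(D)$ embeds definably in some $\GL_m(k)$.
\end{proof}

\subsection{A rigidity lemma}

If $\bH$ is an absolutely simple adjoint group over $k$, we identify it with its image in $\GL(\fh)$, where $\fh$ is its Lie algebra. A homomorphism to $\bH(k)$ with Zariski dense image is then, in characteristic $0$, an absolutely irreducible representation on $\fh$.

\begin{lemma}\label{rigid}
Let $k$ be a definable field of characteristic $0$ and let $\bH$ be an absolutely simple adjoint group over $k$. Let $\rho_1,\ldots,\rho_l:S\to\bH(k)$ be injective definable homomorphisms with Zariski dense images, which are pairwise non-isomorphic as representations on $\fh$. Then $l\cdot\dim\bH\leq\rk(S)$.
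\end{lemma}
\begin{proof}
Let $\mu$ be the infinitesimal subgroup of $(k,+)$. It is a $k$-vector space. Multiplication is continuous at some point of $k\times k$, and it follows that $\mu\mu\sub\mu$. So $O=\{a\in k^*:a\mu\sub\mu\}$ is a subring containing $k$, definable in $\CM^*$, and $\mu$ is a proper ideal of $O$. (Here $k^*$ is the enlarged field.) Let $\fm\supseteq\mu$ be a maximal ideal of $O$.

We recall why, in an NIP ring, $\fm$ is definable. Given distinct maximal ideals $\fm_1,\ldots,\fm_s$, choose $a_i\in\fm_i$ congruent to $1$ modulo the others. No $a_iO$ can be omitted from $\bigcap_i a_iO$, so $s$ is bounded by Fact \ref{nip}(4). Choose $b\notin\fm$ lying in all the other maximal ideals. Then $a\in\fm$ if and only if $ab$ is in the Jacobson radical. Hence $\kappa=O/\fm$ is a definable field containing $k$.

Fix a basis of $\fh$. As a map into the additive group of matrices, $\rho_j$ is continuous at some point. So for $y\in\nu_S$ the entries of $\rho_j(y)-1$ lie in $\mu$. Fix $x\neq1$ in $\nu_S$, and let $L_j\sub\mu$ be the ideal of $O$ generated by the entries of $\rho_j(x)-1$. It is a nonzero finitely generated ideal in a domain, so $\fm L_j\neq L_j$ by Nakayama's lemma. Choose a nonzero $O$-linear map $\lambda_j:L_j\to\kappa$. It is definable, being determined by its values on generators.

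Let $P$ be the group of all $y\in\nu_S$ such that, for each $j$, the entries of $\rho_j(y)-1$ lie in $L_j$. Since $\lambda_j$ vanishes on $L_j^2$, the map
\[\theta_j(y)=\lambda_j(\rho_j(y)-1)\]
is a homomorphism from $P$ to the additive group of endomorphisms of $\fh\otimes\kappa$. For the same reason, and because $\rho_j(y)$ preserves the Lie bracket, $\theta_j(y)$ is a derivation. All derivations of $\fh\otimes\kappa$ are inner, so we may regard $\theta_j$ as taking values in $V_j=\fh\otimes\kappa$. The group $S$ normalizes $P$, and $\theta_j$ is equivariant when $S$ acts on $V_j$ through $\rho_j$. Moreover $\theta_j(x)\neq0$.

Let $W$ be the image of $P$ in $V_1\oplus\cdots\oplus V_l$. Its $\kappa$-span is an $S$-submodule that projects nontrivially to each summand. The summands are irreducible and pairwise non-isomorphic, so $W$ contains a $\kappa$-basis $w_1,\ldots,w_s$ of the whole sum, where $s=l\cdot\dim\bH$. The definable ring $A=\{a\in\kappa:aW\sub W\}$ contains $\mathbb Z$, so it is infinite. As $W\supseteq Aw_1\oplus\cdots\oplus Aw_s$, we have $s\leq\rk(W)\leq\rk(S)$.
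\end{proof}

\section{Groups acting faithfully near the identity}\label{sec faithful}

Fix a definable group $G$ and an infinite subgroup $\Gamma\leq G$. The group $\Gamma$ is an abstract group, and \emph{it is not extended when we enlarge $\CM$}. In this section and the next we assume:
\begin{itemize}
\item $\Gamma$ is \emph{prime}: no two nontrivial normal subgroups, equal or not, commute with each other.
\item $\Gamma$ is \emph{connected}: a subgroup of $G$ that is definable in an enlargement and contains a finite index subgroup of $\Gamma$ contains $\Gamma$.
\end{itemize}
In a prime group, the intersection of two nontrivial normal subgroups has nontrivial derived subgroup.

\begin{definition}
A \emph{$\Gamma$-group} is a group $S$, definable in an enlargement, with an action of a definable group $E$ such that $\Gamma\leq E\leq G$. It is \emph{faithful} if $\Gamma\cap K(S)=1$.
\end{definition}

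\begin{theorem}\label{linear}
Assume that there is a faithful $\Gamma$-group. Then in some enlargement there are a definable group $E$ with $\Gamma\leq E\leq G$, a definable field $k$ of characteristic $0$, and a definable homomorphism $E\to\GL_m(k)$ that is injective on $\Gamma$.
\end{theorem}

The proof takes up the rest of this section.

\subsection{Minimal $\Gamma$-groups}

Let $n$ be the least rank of a faithful $\Gamma$-group, over all enlargements, and call the faithful $\Gamma$-groups of rank $n$ \emph{minimal}. A definable $\Gamma$-invariant subgroup of a $\Gamma$-group is a $\Gamma$-group, once $E$ is replaced by its stabilizer. If $S$ is minimal then so are its open invariant subgroups, and so is $\nu_S$. In particular, all open definable subgroups of $S$ have rank $n$.

\begin{lemma}\label{invariant}
In a minimal $\Gamma$-group, every infinite definable $\Gamma$-invariant normal subgroup is open.
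\end{lemma}
\begin{proof}
Otherwise Lemma \ref{split} gives $\Gamma$-groups $S_1,S_2$ of rank less than $n$. They are not faithful, so $\Gamma\cap K(S_1)$ and $\Gamma\cap K(S_2)$ are nontrivial normal subgroups of $\Gamma$. The derived subgroup of their intersection is nontrivial and lies in $K(S^*)$, a contradiction.
\end{proof}

If some minimal $\Gamma$-group $S$ is abelian, then by Lemma \ref{invariant} we can apply Proposition \ref{abelian} to $\nu_S$, and Theorem \ref{linear} follows. \emph{So we assume from now on that no minimal $\Gamma$-group is abelian.} Then a minimal $\Gamma$-group has no open abelian subgroup.

\begin{lemma}\label{locsimple}
In a minimal $\Gamma$-group, every infinite definable subgroup with open normalizer is open.
\end{lemma}
\begin{proof}
Take a counterexample $B\leq S$ with $\rk(B)$ minimal, over all enlargements. Replacing $S$ and $B$ by $\nu_S$ and $\nu_B$, we may assume that $S$ is torsion-free and $B$ is normal.

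Consider the normal subgroups $\gamma B$, for $\gamma\in\Gamma$. If two of them intersect trivially, they commute. Otherwise their intersection is again a counterexample. It then has rank $\rk(B)$, so it is open in both, and the two groups have the same infinitesimal subgroup. Thus any two of the normal subgroups $\gamma\nu_B$ of $\nu_S$ are equal or commute.

If $\nu_B$ is not abelian, there are only finitely many of these groups, by Lemma \ref{pairs}. As $\Gamma$ is connected, $\nu_B$ is invariant. By Lemma \ref{invariant} it is open, and then so is $B$, a contradiction.

If $\nu_B$ is abelian, the groups $\gamma\nu_B$ generate an invariant abelian normal subgroup of $\nu_S$. The center of its centralizer in $\nu_S$ is infinite, invariant, normal and definable in $\CM^*$. By Lemma \ref{invariant} it is an open abelian subgroup, again a contradiction.
\end{proof}

\subsection{The quotient by the infinitesimals}

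\begin{lemma}\label{prepare}
In some Shelah complete enlargement there is a minimal $\Gamma$-group $S$ that has a definable bi-invariant linear order, and whose definable open normal subgroups form a basis of neighborhoods of $1$.
\end{lemma}
\begin{proof}
Let $S_0$ be minimal and, after enlarging, definable in $\CM$. We show that $S=\nu_{S_0}$ works in $\CM^*$. It is ordered by Proposition \ref{order}.

By Lemma \ref{overspill}(2) there is a basic neighborhood $U_0$ of $S_0$ such that $U_0^*$ normalizes $S$. By saturation, for every basic neighborhood $U$ there is another one, $U'$, whose $U_0$-conjugates all lie in $U$. This is a first order statement, so it holds in $\CN$. Since $S\sub U_0^*$, the normal core of a definable open subgroup of $S$ is open.

Finally, each basic neighborhood of $S_0^*$ is defined over a model $\CM_1$, with $\CM\prec\CM_1\prec\CN$, over which $\CN$ is saturated. It contains the intersection of all basic neighborhoods defined over $\CM_1$. This intersection is an open subgroup of $S$, definable in $\CM^*$.
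\end{proof}

We now let $\CM$ be this enlargement and fix such an $S$. Let $\CU$ be the family of its definable open normal subgroups. Then $\nu=\nu_S=\bigcap_{U\in\CU}U^*$ is normal in $S^*$, and we put
\[\overline S=S^*/\nu.\]

\begin{lemma}\label{descend}
Let $W$ be definable in $\CM^*$, with $\nu\leq W\leq S^*$. If $W/\nu$ is open in $\overline S$ then $W$ contains some $U\in\CU$.
\end{lemma}
\begin{proof}
The group $W\cap S$ is definable, because $\CM$ is Shelah complete. Suppose it is not open. Then there are a line $I$ and a definable injection $\psi:I\to S$ whose image is $W$-separated. For $t\in I^*$, let $J_t$ be the convex component of $t$ in $\{t':\psi(t')\in\psi(t)W\}$. Put
\[Y=\{t\in I^*:\psi(J_t)\sub\psi(t)\nu\}.\]
If $t\in I$, then $J_t$ contains no other point of $I$, so all its points are infinitely close to $t$. Hence $Y$ contains every point of $I$ at which $\psi$ is continuous. It follows that the image of $\psi(Y)$ in $\overline S$ is an infinite definable set. Each coset of $W/\nu$ contains only finitely many of its points, at most one for each convex component of the preimage of that coset. This contradicts Proposition \ref{topology}(2).
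\end{proof}

If $\gamma\in\Gamma$ fixes an open subgroup $W/\nu$ of $\overline S$ pointwise, then it fixes the open subgroup $W\cap S$ of $S$ pointwise. So $\overline S$ is a faithful $\Gamma$-group, and therefore \emph{$\overline S$ is minimal}. By Lemma \ref{locsimple}, for every $U\in\CU$ the normal subgroup $U^*/\nu$ is open in $\overline S$, and so has rank $n$.

\subsection{Conjugation and archimedean classes}

For $x,y>1$ in $S^*$ write $x\ll y$ if $x^m<y$ for all $m\in\mathbb N$. The elements $x,y$ are in the same \emph{archimedean class} if neither $x\ll y$ nor $y\ll x$. The next proposition plays the role of a Lipschitz estimate for conjugation.

\begin{proposition}\label{lipschitz}
There are $U_0\in\CU$ and $m\in\mathbb N$ such that $x^g\leq x^m$ for all $g,x\in U_0$ with $x>1$.
\end{proposition}
\begin{proof}
Call $x\in\nu$, $x>1$, \emph{wild} if there is no $U\in\CU$ such that conjugation by $U^*$ preserves its archimedean class. If there are no wild elements, then for all $g,x\in\nu$ with $x>1$ there is $m$ such that $x^g\leq x^m$, and the proposition follows by saturation. So assume that $x$ is wild. Then so are its conjugates in $S^*$.

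For $z\in\nu$, $z>1$, and $U\in\CU$, let $C_U(z)$ be the smallest convex subgroup of $\nu$ containing $z^{U^*}$, and let $L_U(z)$ be the largest one disjoint from $z^{U^*}$. Both are normalized by $U^*$, and in particular by $\nu$. They are definable in $\CM^*$ because they are convex. Put
\[S_U(z)=C_U(z)/L_U(z),\qquad I_U(z)=\{y\in C_U(z)\setminus L_U(z):y>1\}.\]
Thus $I_U(z)$ is the convex hull of the archimedean classes that meet $z^{U^*}$. For fixed $U$, these sets partition the positive part of $\nu$, and $I_U(z^g)=I_U(z)^g$ for $g\in S^*$. The partition gets finer as $U$ shrinks. The group
\[T_z=\{g\in S^*: I_U(z^g)=I_U(z)\text{ for all }U\in\CU\}\]
contains $\nu$. It is definable, being the stabilizer of the convex set $\bigcap_U I_U(z)$.

\medskip
\noindent\textbf{Claim 1.} If $z$ is wild and $U\in\CU$, there are $u\in U$ and $U'\sub U$ in $\CU$ such that $I_{U'}(z^u)<I_{U'}(z)$. In particular, $T_z$ contains no member of $\CU$.

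\smallskip
Partition the pairs $(g,h)$ according to whether the class of $z^h$ is below, equal to, or above the class of $z^g$. This is definable in $\CM^*$, because it amounts to comparing $z^{hg^{-1}}$ with the fixed class of $z$. By Lemma \ref{overspill}(1), one part contains $gU'^*\times hU'^*$ for some $g,h\in U$ and $U'\sub U$ in $\CU$. If the classes were equal there, $z^g$ would not be wild. So, by symmetry, we may assume that $z^{hv}\ll z^{gw}$ for all $v,w\in U'^*$. Take $u=hg^{-1}$. This proves Claim 1.

\medskip
The rank of $S_U(x)$ does not increase as $U$ shrinks. Fix $U\in\CU$ for which it takes its least value $r$. Then $\rk(S_{U'}(z))=r$ for all $U'\sub U$ in $\CU$ and all conjugates $z$ of $x$. Take $u$ and $U'$ as in Claim 1 for $x$, and put $y=x^u$.

\medskip
\noindent\textbf{Claim 2.} $r<n$.

\smallskip
Conjugation by $u$ moves $I_{U'}(x)$ off itself. So the centralizer $F$ of $u$ in $S^*$ satisfies $F\cap C_{U'}(x)\sub L_{U'}(x)$. The powers of $u$ lie in $F$ and are distinct modulo $\nu$. By Lemma \ref{transversal}, $\rk(S_{U'}(x))<\rk(S^*)$. This proves Claim 2.

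\medskip
The group $U^*$ acts on $S_U(x)$. Let $A$ be the stabilizer of the element $xL_U(x)$. Then $\rk(U^*/A\nu)\leq r<n=\rk(U^*/\nu)$, so $A\nu/\nu$ is infinite.

\medskip
\noindent\textbf{Claim 3.} $A\sub T_z$ for every $z\in y^{U'^*}$.

\smallskip
Otherwise some $a\in A$ moves $I_{U''}(z)$ off itself, for some $U''\sub U'$ in $\CU$. We have
\[L_U(x)\leq L_{U''}(z)\leq C_{U''}(z)\leq C_U(x),\]
and $x\notin C_{U''}(z)$ because $I_{U''}(z)\sub I_{U'}(y)$ lies below $x$. Let $F$ be the group of all $w\in C_U(x)$ with $w^a\in wL_U(x)$. If $w\in F\cap I_{U''}(z)$, then $w$ and $w^a$ are in the same archimedean class, which is impossible. So $F\cap C_{U''}(z)\sub L_{U''}(z)$. On the other hand, the powers of $x$ lie in $F$ and in distinct cosets of $C_{U''}(z)$. Lemma \ref{transversal}, applied inside $C_U(x)$, gives
\[r=\rk(S_{U''}(z))<\rk(C_U(x)/L_{U''}(z))\leq\rk(S_U(x))=r.\]
This contradiction proves Claim 3.

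\medskip
Let $T$ be the intersection of the $U'^*$-conjugates of $T_y$. It is definable, it is normalized by $U'^*$, and by Claim 3 it contains $A\nu$. So $T/\nu$ is an infinite subgroup of $\overline S$ with open normalizer. By Lemma \ref{locsimple} it is open. By Lemma \ref{descend}, $T_y$ contains a member of $\CU$, contradicting Claim 1.
\end{proof}

\subsection{The tangent space}

\begin{proposition}\label{tangent}
Some open definable subgroup $Q$ of $\overline S$ has an action on an abelian group $V$ whose local kernel is not open.
\end{proposition}
\begin{proof}
Take $U_0$ and $m$ from Proposition \ref{lipschitz}. Then $U_0^*$ preserves the archimedean classes of $\nu$ and normalizes its convex subgroups. No two members of $\CU$ commute, since their intersection would be an open abelian subgroup. By saturation there is $x\in\nu$ that commutes with no $U^*$, $U\in\CU$.

Let $D$ be the convex subgroup of $\nu$ generated by the commutators $[x,w]$, $w\in\nu$. Let $V$ be the center of $\nu/D$. It contains $v=xD$, and $Q=U_0^*/\nu$ acts on it by conjugation.

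\medskip
\noindent\textbf{Claim.} The stabilizer of $v$ in $Q$ is not open.

\smallskip
By Lemma \ref{descend}, it suffices to find in each $U\in\CU$ contained in $U_0$ an element $u$ with $[x,u]\notin D$.

Apply Lemma \ref{overspill}(1) to the partition of the pairs $(g,h)$ by the order relation between $x^g$ and $x^h$. By the choice of $x$, equality cannot hold throughout a set $gU'^*\times hU'^*$. Hence every coset in $S$ of a member of $\CU$ contains two such cosets $gU'$, $hU'$ with $x^{gU'^*}<x^{hU'^*}$. Splitting $U$ twice, we get three cosets ordered in this way. Choose $g$ in the first and $h$ in the last. Splitting the middle one repeatedly, we get for every $\ell$ elements $g_0,\ldots,g_\ell\in U$ with
\[x^g<x^{g_0\nu}<x^{g_1\nu}<\cdots<x^{g_\ell\nu}<x^h.\]
Put $y=(x^g)^{-1}x^h$. Let $w\in\nu$ and suppose that $z=[x,w]>1$. Since $x^{g_i}z^{g_i}=x^{wg_i}\in x^{g_i\nu}$, we have $x^{g_i}z^{g_i}<x^{g_{i+1}}$. Therefore
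\[z^{g_0}z^{g_1}\cdots z^{g_{\ell-1}}<y.\]
As $z\leq(z^{g_i})^m$ for all $i$, it follows that $z^j<y$ whenever $jm\leq\ell$. Since $\ell$ is arbitrary, $z\ll y$. If instead $[x,w]<1$, its inverse is conjugate in $\nu$ to $[x,w^{-1}]$, so again $[x,w]^{-1}\ll y$. Thus $y\notin D$. But $y=[x,hg^{-1}]^g$, so $u=hg^{-1}$ is as required. This proves the claim.

\medskip
Suppose that $K(V)$ is open. By Corollary \ref{open}(3), some open definable $Q_1\leq Q$ fixes pointwise an open definable subgroup $V_1\leq V$. Let $Q_2$ be the stabilizer of $v+V_1$ in $Q_1$. If $X\sub Q_1$ is $Q_2$-separated then its elements send $v$ into distinct cosets of $V_1$. So $Q_2$ is open, by Proposition \ref{topology}(3). The map $q\mapsto qv-v$ is a homomorphism $Q_2\to V_1$. By the claim its kernel is not open, so it is finite by Lemma \ref{locsimple}. The torsion-free group $\nu_{Q_2}=\nu_{\overline S}$ therefore embeds in an abelian group. This is impossible, as it is a minimal $\Gamma$-group.
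\end{proof}

\begin{cor}\label{minlinear}
In some enlargement, a torsion-free minimal $\Gamma$-group embeds definably in $\GL_m(k)$, for a definable field $k$ of characteristic $0$.
\end{cor}
\begin{proof}
Among all pairs $(Q,V)$ as in Proposition \ref{tangent}, in all enlargements, choose one with $\rk(V)$ minimal. By Lemma \ref{locsimple}, $K(V)$ is finite. We may replace $V$ by $\nu_V$ and $Q$ by the stabilizer of $\nu_V$, which is open by Lemma \ref{overspill}(2). So we may assume that $V$ is torsion-free.

Let $B$ be an infinite definable $Q$-invariant subgroup of $V^*$. Its stabilizer is open. Suppose that $B$ is not open. Then Lemma \ref{split} gives two actions of an open subgroup of $\overline S$ on abelian groups of smaller rank. By minimality both local kernels are open. So all commutators of some open subgroup lie in the finite group $K(V)$. Then $\nu_{\overline S}$, being torsion-free, is abelian, a contradiction.

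Thus Proposition \ref{abelian} applies, and gives a definable homomorphism $Q\to\GL_m(k)$ with finite kernel. In the next enlargement it is injective on $\nu_Q=\nu_{\overline S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $S\leq\GL_m(k)$ now denote the minimal $\Gamma$-group of Corollary \ref{minlinear}, and let $E\supseteq\Gamma$ be the group acting on it. No open definable subgroup of $S$ is solvable. Otherwise it would contain an element $a\neq1$ commuting with all its conjugates in that subgroup. The center of the centralizer of these conjugates would be an open abelian subgroup, by Lemma \ref{locsimple}.

Let $\bL$ be the identity component of the Zariski closure of $S$. By Fact \ref{nip}(4), the intersection of the $E$-translates of $S\cap\bL(k)$ has finite index in $S$. Replacing $S$ by it, we may assume that $S$ is Zariski dense in $\bL$. After a finite extension of $k$, there is a homomorphism with solvable kernel from $\bL$ onto a finite product of absolutely simple adjoint groups over $k$. So for one of the factors $\bH$, the kernel of the resulting map $\rho:S\to\bH(k)$ is not open. It is finite by Lemma \ref{locsimple}, hence trivial.

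By Lemma \ref{rigid}, the representations $\rho\circ e$, for $e\in E$, fall into finitely many isomorphism classes. So $E_0=\{e\in E:\rho\circ e\cong\rho\}$ is a definable subgroup of finite index. It contains $\Gamma$, since $\Gamma$ is connected. For $e\in E_0$, Schur's lemma gives a unique $\theta(e)\in\PGL(\fh)$ such that
\[\rho(e(s))=\theta(e)\rho(s)\theta(e)^{-1}\quad\text{for all }s\in S.\]
The map $\theta$ is a definable homomorphism. Its kernel acts trivially on $S$, so $\theta$ is injective on $\Gamma$. Finally, $\PGL(\fh)$ embeds definably in a general linear group over $k$.
\end{proof}

\section{Groups with open centralizers}\label{sec open}

We keep the assumptions on $\Gamma\leq G$. For a group $H$ containing $\Gamma$, consider the following condition.
\begin{itemize}
\item[(C)] For every nontrivial normal subgroup $\Delta$ of $\Gamma$ and every $\gamma\in\Gamma$, there is a finite set $Y\sub\Delta$ with $C_H(Y)\sub C_H(\gamma)$.
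\end{itemize}

\begin{theorem}\label{exists}
If $G$ satisfies \textup{(C)} then there is a faithful $\Gamma$-group.
\end{theorem}

\emph{For the rest of this section we assume that $G$ satisfies \textup{(C)} and that no $\Gamma$-group is faithful.} We shall reach a contradiction.

An \emph{envelope} is a group $H=E/L$ satisfying (C), where $E$ and $L\trianglelefteq E$ are definable in an enlargement, $\Gamma\leq E\leq G$, and $\Gamma\cap L=1$. We regard $\Gamma$ as a subgroup of $H$. A definable subgroup of an envelope that contains $\Gamma$ is again an envelope. In this section, let $n$ be the least rank of an envelope.

An envelope $H$ is a $\Gamma$-group under conjugation. It is not faithful, so the elements of some nontrivial normal subgroup of $\Gamma$ have open centralizers in $H$. By (C), \emph{every element of $\Gamma$ has an open centralizer in every envelope}.

\begin{definition}
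A \emph{good pair} $(H,A)$ consists of an envelope $H$ of rank $n$ and a definable abelian subgroup $A$ such that:
\begin{enumerate}
\item[(i)] $C_H(Y)\leq A\leq C_H(\gamma_0)$ for some finite $Y\sub\Gamma$ and some $\gamma_0\neq1$ in $\Gamma$;
\item[(ii)] every element of $H$ has an open centralizer;
\item[(iii)] for every $a\neq1$ in $A$, the class $a^H$ is infinite and is not contained in $A$.
\end{enumerate}
\end{definition}

These conditions persist in enlargements. By (i), $A$ is open, and in particular infinite.

\begin{lemma}\label{quotient}
Let $H$ be an envelope of rank $n$ and let $A$ be a definable abelian subgroup satisfying \textup{(i)}. Put $Z=C_{H^*}(\Gamma)$, a subgroup of $A^*$. In $\CM^*$ there is a definable group $H_1$ with $\Gamma Z\leq H_1\leq C_{H^*}(Z)$ such that:
\begin{enumerate}
\item $H'=H_1/Z$ and $A'=(A^*\cap H_1)/Z$ form a good pair.
\item If $F\leq H^*$ is definable and $[F:F\cap Z]$ is infinite, then $F\cap A^*\cap H_1$ has infinite image in $A'$.
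\end{enumerate}
\end{lemma}
\begin{proof}
By (C), $Z$ is the centralizer in $H^*$ of any nontrivial normal subgroup $\Delta$ of $\Gamma$. Suppose that $h\in H^*$ and $[h,\delta]\in Z$ for all $\delta\in\Delta$. Then $\delta\mapsto[h,\delta]$ is a homomorphism into the abelian group $Z$, so $h$ centralizes $[\Delta,\Delta]\neq1$. Thus
\begin{equation}\label{grun}
Z=\{h\in H^*:[h,\delta]\in Z\text{ for all }\delta\in\Delta\}.
\end{equation}
Each condition $[h,\delta]\in Z$ is type-definable over $\Gamma$ in $\CN$. By saturation, for every finite $Y\sub\Gamma$ there is a finite $Y'\sub\Delta$ such that $[h,Y']\sub Z$ implies $h\in C_{H^*}(Y)$. Also $\Gamma\cap Z=1$. It follows that $\overline H=C_{H^*}(Z)/Z$ is an envelope, and that $A^*/Z$ contains the centralizer in $\overline H$ of a finite subset of $\Gamma$.

Let $H'=H_1/Z$ be the definable group of all elements of $\overline H$ with open centralizer. It contains $\Gamma$, so it is an envelope, necessarily of rank $n$. Conditions (i) and (ii) hold for $(H',A')$.

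For (iii), let $aZ\in A'$. If its class is finite then it is centralized by $\Gamma$, since $\Gamma$ is connected, and $a\in Z$ by (\ref{grun}). If its class lies in $A'$ then all $\Gamma$-conjugates of $a$ commute with $\gamma_0$. So $a$ centralizes the normal closure of $\gamma_0$ in $\Gamma$, and again $a\in Z$. This proves (1).

For (2), note that $\rk(H_1/Z)=n\geq\rk(H^*/Z)$. By Lemma \ref{transversal}, $F\cap H_1$ has infinite image in $H'$. This image meets the open subgroup $A'$ in an infinite set. As $Z\leq A^*$, that set is the image of $F\cap A^*\cap H_1$.
\end{proof}

\begin{lemma}
There is a good pair.
\end{lemma}
\begin{proof}
Let $H$ be an envelope of rank $n$. If in some enlargement $C_H(\Gamma)$ contains elements $a,b$ that do not commute, replace $H$ by $C_H(a,b)$. By Lemma \ref{pairs} this can be done only finitely many times. So we may assume that $C_{H^*}(\Gamma)$ is abelian. By saturation, $A=C_H(Y)$ is abelian for some finite $Y\sub\Gamma$ containing a nontrivial element. Now apply Lemma \ref{quotient}.
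\end{proof}

Let $(H,A)$ be a good pair and $X\leq A$ a definable subgroup. A subgroup of $A$, in some enlargement, is \emph{built from $X$} if it is obtained from $X$ by finitely many applications of the operations
\[(B_1,B_2)\mapsto B_1B_2\qquad\text{and}\qquad B\mapsto A\cap B^h\quad(h\in H).\]
Let $r(X)$ be the largest rank of a subgroup built from $X$. If $X'$ is contained in a subgroup built from $X$, then so is every subgroup built from $X'$.

\begin{lemma}\label{escape}
Let $(H,A)$ be a good pair and let $x\in A$ have infinite order. There is an infinite definable subgroup $X_1\leq A$ with $xX_1\sub x^H$. No subgroup built from $X_1$ contains a nontrivial power of $x$.
\end{lemma}
\begin{proof}
By (ii), $H$ is the directed union of the centralizers of its basic neighborhoods. Apply Lemma \ref{baire} to a line inside the infinite set $x^H$. We find a basic neighborhood whose centralizer $C$ has $x^C$ infinite. The subgroup $W=A\cap C_H(C)$ is open, so infinitely many elements of $x^C$ lie in a single coset $x^cW$, with $c\in C$. Conjugating by $c^{-1}$, we see that
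\[X_1=\{w\in W:xw\in x^C\}\]
is infinite. It is a subgroup, because $C$ centralizes $W$.

Now work in any enlargement. Let $J$ be the set of values $f(x)$, where $f$ is a definable homomorphism with open kernel from a definable subgroup of $A$ containing $x$ to $A$. Then $J$ is a subgroup of $A$. If $f(x)^h\in A$, then the homomorphism $z\mapsto f(z)^h$, restricted to the subgroup on which it takes values in $A$, shows that $f(x)^h\in J$. If $x^h\in A$, then the map $z\mapsto z^{-1}z^h$ on $\{z\in A:z^h\in A\}$ is a homomorphism with open kernel, by (ii). Hence $X_1\sub J$, and every subgroup built from $X_1$ lies in $J$.

Suppose that $x^m=f(x)$ for some such $f$ and some $m\geq1$. The definable group $\{z:z^m=f(z)\}$ contains $x$, so it is infinite. Its intersection with the open kernel of $f$ is an infinite definable group of bounded exponent. This contradicts Proposition \ref{order}.
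\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
Choose a good pair $(H,A)$ and an infinite definable subgroup $X\leq A$ with $r(X)$ minimal, over all enlargements. We may assume that they are defined in $\CM$. Let $Z$, $H_1$ and $(H',A')$ be as in Lemma \ref{quotient}.

For every finite $Y\sub\Gamma$ the group $X\cap C_H(Y)$ is infinite, so it has unbounded exponent. By saturation there is $x\in X^*\cap Z$ of infinite order. Apply Lemma \ref{escape} in $\CN$ to obtain $X_1$. By saturation again, there is $y\in X_1$ of infinite order. Write $y=x^{-1}x^h$. Then $y$ lies in
\[X_2=X_1\cap\big(X^*\cdot(A^*\cap (X^*)^h)\big).\]
By (iii), each $y^{m!}$ has a conjugate outside $A^*$. So by saturation there is $g\in H^*$ such that no nontrivial power of $y^g$ lies in $A^*$. In particular, $X_2^g\cap Z$ has infinite index in $X_2^g$. Put $X_3=A^*\cap X_2^g$. By Lemma \ref{quotient}(2), the image $X'$ of $X_3\cap H_1$ in $A'$ is infinite. We show that $r(X')<r(X)$, where $r(X')$ is computed in $(H',A')$.

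Work in an enlargement of $\CM^*$, and drop the stars. For $B\leq A$ and $h\in H_1$ we have $A\cap(BZ)^h=(A\cap B^h)Z$, since $h$ centralizes $Z$ and $Z\leq A$. By induction, every subgroup built from $X'$ is contained in $BZ/Z$ for some $B$ built from $X_3$.

Such a $B$ is contained in a subgroup built from $X_1$, so it contains no nontrivial power of $x$. Apply Lemma \ref{transversal} inside the abelian group $BX$, with $C=B$, $L=B\cap Z$ and $F=X\cap Z$. Here $F\cap C\sub L$, and the powers of $x$ lie in $F$ and are distinct modulo $L$. We get
\[\rk(BZ/Z)<\rk(BX).\]
But $B$, and hence $BX$, is also contained in a subgroup built from $X$. So $\rk(BX)\leq r(X)$. Thus $r(X')<r(X)$, contradicting the choice of $X$.
\end{proof}

\section{Simple groups interpretable in $\CM$}

It remains to check that the groups in the main theorem satisfy the hypotheses of the last two sections.

\begin{lemma}\label{hyp}
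Assume that $\Gamma=G$ is infinite and definably simple, or that $\Gamma$ is an infinite simple subgroup of the definable group $G$. Then $\Gamma$ is prime and connected, and $G$ satisfies \textup{(C)}.
\end{lemma}
\begin{proof}
All three properties are immediate when $\Gamma$ is infinite and simple. So let $\Gamma=G$ be definably simple.

For $t\neq1$, let $G_t$ be the set of $g\in G$ such that $C_G(Y)\sub C_G(g)$ for some finite $Y\sub t^G$. This is a normal subgroup containing $t$. By Fact \ref{nip}(4) the size of $Y$ can be bounded, so $G_t$ is definable. Hence $G_t=G$, which gives (C).

By (C), an element that centralizes a nontrivial normal subgroup is central. The center of $G$ is trivial, so $\Gamma$ is prime.

If $E$ is a subgroup definable in an enlargement then $E\cap\Gamma$ is externally definable in $\CM$. If it has finite index in $\Gamma$, it is definable by Fact \ref{nip}(3). Its normal core is then a nontrivial definable normal subgroup, so $\Gamma\leq E$. Thus $\Gamma$ is connected.
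\end{proof}

\begin{proof}[Proof of the main theorem]
By Lemma \ref{hyp} and Theorem \ref{exists} there is a faithful $\Gamma$-group. Theorem \ref{linear} gives, in an enlargement, a definable homomorphism $\rho:E\to\GL_m(k)$ that is injective on $\Gamma$, where $\Gamma\leq E\leq G$ and $k$ has characteristic $0$.

Let $\bL$ be the Zariski closure of $\rho(\Gamma)$. The preimage of its identity component is definable and contains a finite index subgroup of $\Gamma$. Since $\Gamma$ is connected, so is $\bL$. Replace $E$ by $\rho^{-1}(\bL(k))$.

After a finite extension of $k$, there is a homomorphism with solvable kernel from $\bL$ onto a finite product of absolutely simple adjoint groups over $k$. A prime group has no nontrivial solvable normal subgroup, and any finitely many of its nontrivial normal subgroups intersect nontrivially. So for one of the factors $\bH$, the resulting definable homomorphism $\pi:E\to\bH(k)$ is injective on $\Gamma$. The image $\pi(\Gamma)$ is Zariski dense in $\bH$. Finally, Lemma \ref{rigid}, applied to the inclusion of $\pi(E)$ in $\bH(k)$, gives
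\[\dim\bH\leq\rk(\pi(E))\leq\rk(G).\qedhere\]
\end{proof}

\end{document}
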